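\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\su}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{\restriction}
\newcommand{\om}{\omega}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\pcf}{\operatorname{pcf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fm}{\mathfrak m}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\WW}{\mathcal W}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\keywords{Revised GCH, density, pcf theory, Miller's theorem, disjoint
refinement, conflict-free coloring}

\begin{document}
\title{Splitting families of sets below $\beth_\om$}
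\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kojman extended Miller's splitting theorem to all pairs of infinite cardinals
$(\nu,\rho)$ with $\rho\ge\beth_\om(\nu)$. We replace $\beth_\om(\nu)$, in ZFC,
by a cardinal $\fm(\nu)$ whose definition involves no exponentiation. It always
satisfies $\nu^{+\om}\le\fm(\nu)\le\beth_\om(\nu)$, and consistently
$\fm(\aleph_0)=\aleph_\om$ while the continuum is arbitrarily large.

The proof rests on a stronger form of Shelah's revised GCH theorem, in which
the strong limit hypothesis is replaced by a hypothesis on density. At
$(2^\nu)^{+\om}$ the new hypothesis is also necessary for the density equations
on which the splitting theorem is based.
\end{abstract}

\maketitle

\section{Introduction}

Shelah's revised GCH theorem \cite{sh460} says that if $\mu$ is an uncountable
strong limit cardinal and $\lambda\ge\mu$, then there are $\sigma<\mu$ and a
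family of $\lambda$ sets of size less than $\mu$ such that every member of
$[\lambda]^{<\mu}$ is covered by $\sigma$ sets from the family. The power
function appears only in the hypothesis, and it is an old problem whether it is
needed there, for instance whether $\aleph_\om$ can take the place of
$\beth_\om$; see \cite{matet}. Shelah showed that it suffices to have
$|\pcf(\fa)|<\mu$ for every set $\fa$ of fewer than $\mu$ regular cardinals
above $\mu$ \cite[\S2]{sh460}. He also obtained related conclusions from the
existence of certain filters and of free subsets \cite{sh513}.

We give a sufficient condition of another kind. It refers only to cardinals
below $\mu$, and it is stated in terms of the density function of
\cite{kojman}. For $\mu=\aleph_\om$ it says that for every $n$ there are $k>n$
and fewer than $\aleph_\om$ sets of size $\aleph_n$ such that every unbounded
subset of $\om_k$ contains one of them.

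Section \ref{sec:dense} defines the cardinals which satisfy the condition. We
call them \emph{densely closed}, and write $\fm(\nu)$ for the least one above
$\nu$. In Section \ref{sec:cover} the revised GCH is proved at every densely
closed cardinal. The proof uses basic pcf theory, but not Shelah's theorem
itself. One consequence is that for $\mu=(2^\nu)^{+\om}$ the density equations
of \cite{kojman} hold at all $\lambda\ge\mu$ as soon as they hold at
$\lambda=\mu$. Section \ref{sec:force} shows that the condition is strictly
weaker than being a strong limit: $\aleph_\om$ can be densely closed and smaller
than the continuum.

\medbreak
A family of sets is \emph{$\rho$-uniform} if all its members have size $\rho$.
It satisfies $C(\rho^+,\nu)$ if no $\nu$ points are common to $\rho^+$ of its
members. Miller \cite{miller} proved a splitting theorem for such families when
$\nu$ is finite. For infinite $\nu$, splitting theorems were proved under the
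GCH or weakenings of it by Erd\H os and Hajnal \cite{eh}, Komj\'ath \cite{kom},
and Hajnal, Juh\'asz and Shelah \cite{hjs}. Kojman \cite{kojman} removed the
extra axioms for $\rho\ge\beth_\om(\nu)$, and Soukup \cite{soukup} proved
closely related results for almost disjoint families from the same theorem of
Shelah. Theorem \ref{main} below gives the conclusion of Kojman's theorem for
all $\rho\ge\fm(\nu)$.

Essential disjointness and property B follow in the same range. We also lower
the bound of \cite{kojman} on the list conflict-free number from $\rho^+$ to
$\rho$, which is optimal. We do not decide whether $\beth_n(\nu)$ suffices in
the splitting theorem for some finite $n$; see the concluding remarks.

\section{Densely closed cardinals}\label{sec:dense}

\begin{definition}
Let $\theta\le\kappa\le\lambda$ be infinite cardinals. A family
$\QQ\su[\lambda]^\theta$ is \emph{dense in $[\lambda]^\kappa$} if every member
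of $[\lambda]^\kappa$ contains a member of $\QQ$. The least size of such a
family is $\DD(\lambda,\theta,\kappa)$.
\end{definition}

This number does not increase when $\theta$ is decreased or $\kappa$ is
increased.

\begin{definition}\label{dc}
A singular cardinal $\mu$ of countable cofinality is \emph{densely closed} if
for every infinite $\theta<\mu$ there is a regular $\kappa$ with
$\theta<\kappa<\mu$ such that
\begin{enumerate}
\item[(a)] $\DD(\kappa,\theta,\kappa)<\mu$;
\item[(b)] $\cf([\sigma]^\kappa,\su)<\mu$ whenever $\kappa\le\sigma<\mu$.
\end{enumerate}
We say that such a $\kappa$ \emph{serves} $\theta$. For infinite $\nu$, let
$\fm(\nu)$ be the least densely closed cardinal above $\nu$.
\end{definition}

\begin{claim}\label{basic}
\begin{enumerate}
\item If $\kappa$ serves $\theta$ and $\kappa\le\sigma<\mu$, then
$\DD(\sigma,\theta,\kappa)<\mu$.
\item $\nu^{+\om}\le\fm(\nu)\le\beth_\om(\nu)$.
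\item For infinite $\delta$, the cardinal $\mu=\delta^{+\om}$ is densely closed
if and only if for arbitrarily large $\theta<\mu$ there is
$\kappa\in(\theta,\mu)$ with $\DD(\kappa,\theta,\kappa)<\mu$.
\end{enumerate}
\end{claim}

\begin{proof}
For (1), take a dense family inside each member of a cofinal subfamily of
$[\sigma]^\kappa$. For (2), note that $\fm(\nu)$ is a limit cardinal, and that
$\theta^+$ serves $\theta$ when $\mu=\beth_\om(\nu)$. For (3), if
$\delta<\kappa\le\sigma<\mu$ then $\kappa$ is regular and
$\cf([\sigma]^\kappa,\su)\le\sigma$, by induction on $\sigma$.
\end{proof}

\section{The revised GCH at densely closed cardinals}\label{sec:cover}

\begin{theorem}\label{rgch}
Suppose $\mu$ is densely closed and $\lambda\ge\mu$. There are an infinite
$\sigma<\mu$ and a family $\PP\su[\lambda]^{\le\mu}$ of size at most $\lambda$
such that every member of $[\lambda]^{<\mu}$ is covered by $\sigma$ members of
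$\PP$.
\end{theorem}

As in Shelah's proof, we take the least counterexample and reflect it to the
coordinates of a reduced product, where the theorem holds. If $X$ is the set of
coordinates, the usual way to combine their covers costs a factor of $2^{|X|}$.
We avoid this cost by reflecting twice. The first reflection yields a product
that is large on \emph{every} set of coordinates of a certain size. For such a
product, a dense family of sets of coordinates can replace the power set.

Until the end of the proof, fix $\mu$ and an increasing sequence
$\langle\mu_m:m<\om\rangle$ of infinite cardinals with limit $\mu$, and suppose
that $\lambda$ is the least counterexample. Clearly $\lambda>\mu$. Let $R$ be
the set of regular cardinals in $(\mu^+,\lambda]$. Call $\fa\in[R]^{\le\mu}$
\emph{small} if $\pcf(\fa)\su\lambda^+$.

Fix a large regular $\chi$ and a well-ordering $<^*$ of $H(\chi)$. A
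\emph{model} is an elementary submodel $M$ of $(H(\chi),\in,<^*)$ with
$\lambda+1\su M$ and $|M|=\lambda$. Put $\PP_M=M\cap[\lambda+1]^{\le\mu}$, and
call a set \emph{$M$-covered} if it is contained in a member of $\PP_M$. For
$0<\beta\le\lambda$ let $c_\beta:\cf\beta\to\beta$ be the $<^*$-least
increasing, continuous and cofinal function; for successor $\beta$ this means
$\cf\beta=1$ and $c_\beta(0)=\beta-1$.

We use the following facts of Shelah's pcf theory, which can be found in
Sections 2--5 of \cite{am}. Let $\fa\in[R]^{\le\mu}$, and let $J[\fa]$ be the
collection of its small subsets.
\begin{enumerate}
\item[(P1)] $J[\fa]$ is an ideal which contains the finite sets and has a
cofinal subfamily of size at most $\lambda$.
\item[(P2)] Any $\lambda$ members of $\prod\fa$ have a strict upper bound in
$\prod\fa$ modulo $J[\fa]$.
\item[(P3)] If $\fa$ is not small and $\mu^{+3}<\tau\in R$, then $\prod\fa$
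contains a sequence of length $\tau$ which is increasing modulo $J[\fa]$ and has
an exact upper bound $e$ with $\{a:\cf e(a)\le\mu\}\in J[\fa]$.
\item[(P4)] If $\fa$ is small, there is $\mathcal H(\fa)\su\prod\fa$ of size at
most $\lambda$, definable from $\fa$ and $\mu$ in $(H(\chi),\in,<^*)$, with the
following property. Let $\langle N_i:i<\mu^+\rangle$ be a continuous chain of
elementary submodels of size $\mu$, with $\mu+1\su N_0$ and $N_i\in N_{i+1}$,
and let $N$ be its union. If $\fa\in N$, then
$\langle\sup(N\cap\tau):\tau\in\fa\rangle\in\mathcal H(\fa)$.
\end{enumerate}
Fact (P3) is the existence theorem for exact upper bounds, applied with (P2) and
the cardinal $\mu^+$. In (P4), $\mathcal H(\fa)$ consists of the finite
pointwise maxima of functions from fixed universal sequences that are minimally
obedient at cofinality $\mu^+$.

\subsection{From small sets to covers}
The next two lemmas are a local form of the argument behind Shelah's theorem on
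cov and pp \cite[II, 5.4]{ca}; see also \cite{eisworth}.

\begin{lemma}\label{step}
Let $M$ be a model, $\fa\in[R]^{\le\mu}$ and $k\in\prod\fa$. There is
$k'\in\prod\fa$ with $k'\ge k$ such that $k'[\fe]$ is $M$-covered whenever
$\fe\su\fa$ is small and $M$-covered.
\end{lemma}

\begin{proof}
Take a chain as in (P4) with $\fa,k,\lambda,\PP_M\in N_0$. For $\tau\in N\cap R$
put $\delta_\tau=\sup(N\cap\tau)$, an ordinal of cofinality $\mu^+$. For each
$\tau\in\fa$, the equality $\sup(N_i\cap\tau)=c_{\delta_\tau}(i)$ holds on a
club of $i<\mu^+$. Fix one $i$ for which it holds for all $\tau\in\fa$, and put
$k'(\tau)=\sup(N_i\cap\tau)$. Then $k'\ge k$ and $k'\in N$. By elementarity it
suffices to check the conclusion for $\fe\in N$.

Let $\fe\su Q\in\PP_M$. Applying (P1) in $M$ to $Q\cap R$, we find a small
$\fe'\in\PP_M$ which contains $\fe$. By elementarity we may take $\fe'\in N$.
As $\mathcal H(\fe')\su M$, (P4) gives
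$\langle\delta_\tau:\tau\in\fe'\rangle\in M$. Hence
$\{c_{\delta_\tau}(i):\tau\in\fe'\}$ belongs to $\PP_M$, and it contains
$k'[\fe]$.
\end{proof}

\begin{lemma}\label{walk}
Let $M$ be a model, $L\in\PP_M$, and $C\su\sup L$ with $|C|<\mu$. There are
finite sets $v(\gamma)\su R$, for $\gamma\in C$, such that:
\begin{enumerate}
\item $v(\gamma)\su\beta+1$ whenever $\gamma<\beta\in L$;
\item if $B\su C$ and $\bigcup_{\gamma\in B}v(\gamma)$ is small, then $B$ is a
countable union of $M$-covered sets.
\end{enumerate}
\end{lemma}

\begin{proof}
We define ordinals $\beta_j(\gamma)\ge\gamma$ by induction on $j<\om$, for all
$\gamma\in C$ at once. Let $\beta_0(\gamma)=\min(L\sm(\gamma+1))$. If
$\beta_j(\gamma)=\gamma$, let $\beta_{j+1}(\gamma)=\gamma$.

For the remaining $\gamma$, write $\beta=\beta_j(\gamma)$, put
$\tau_j(\gamma)=\cf\beta$, and let $\varepsilon_j(\gamma)$ be least with
$c_\beta(\varepsilon_j(\gamma))\ge\gamma$. Apply Lemma \ref{step} to the set of
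those $\tau_j(\gamma)$ which lie in $R$ and to the function
$\tau\mapsto\sup\{\varepsilon_j(\gamma):\tau_j(\gamma)=\tau\}$, obtaining $k_j$.
Put
\[
\beta_{j+1}(\gamma)=
\begin{cases}
c_\beta(k_j(\tau_j(\gamma)))&\text{if }\tau_j(\gamma)\in R,\\
c_\beta(\varepsilon_j(\gamma))&\text{if }\tau_j(\gamma)\le\mu^+.
\end{cases}
\]
All the indices used in the second case lie below one $\varepsilon^*<\mu^+$.
The ordinals $\beta_j(\gamma)$ decrease until they reach $\gamma$. Let
$v(\gamma)$ be the finite set of those $\tau_j(\gamma)$ which lie in $R$. Then
(1) holds.

Let $B$ be as in (2). Since $B\su\bigcup_j\beta_j[B]$, it suffices to show that
each $\beta_j[B]$ is $M$-covered. We have $\beta_0[B]\su L$. Suppose
$\beta_j[B]\su Q\in\PP_M$. Then $\fe=\tau_j[B]\cap R$ is small and $M$-covered,
so $k_j[\fe]\cup\varepsilon^*$ is contained in some $Q'\in\PP_M$. Hence
$\beta_{j+1}[B]$ is contained in
$Q\cup\{c_\beta(\varepsilon):\beta\in Q,\ \varepsilon\in Q'\cap\cf\beta\}$,
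which belongs to $\PP_M$.
\end{proof}

\begin{corollary}\label{large}
For every infinite $\sigma<\mu$ there is $\fa\in[R]^{<\mu}$ which is not a union
of $\sigma$ small sets.
\end{corollary}

\begin{proof}
Suppose this fails for $\sigma$, and fix a model $M$. Given
$C\in[\lambda]^{<\mu}$, apply Lemma \ref{walk} with $L=\{\lambda\}$. The set
$\bigcup_\gamma v(\gamma)$ is the union of a family of at most $\sigma$ small
sets, which we may close under finite unions. Each $v(\gamma)$ is then contained
in one of them, so $C$ is a union of $\sigma$ many $M$-covered sets. Thus
$\lambda$ is not a counterexample.
\end{proof}

\subsection{Reflection}

\begin{definition}
A \emph{system} on a set $X$ of size less than $\mu$ is a function
$w:X\to[R]^{<\om}$. A set $Y\su X$ is \emph{$w$-small} if
$\bigcup_{x\in Y}w(x)$ is small, and \emph{$w$-null} if it is a countable union
of $w$-small sets. For systems $w',w$ on $X$, write $w'\prec w$ if for every $x$
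either $w'(x)=\emptyset$, or both sets are nonempty and
$\max w'(x)<\max w(x)$.
\end{definition}

If $w_0\succ w_1\succ\cdots$, then every $x$ satisfies $w_k(x)=\emptyset$ for
some $k$, and the set $\{x:w_k(x)=\emptyset\}$ is $w_k$-null. This gives:
\begin{quote}
$(*)$ Let $J$ be a proper $\sigma$-ideal on $X$. Let $\WW$ be a nonempty set of
systems on $X$ such that, for each $w\in\WW$, all $w$-null sets are in $J$. Then
some $w\in\WW$ has no $w'\prec w$ in $\WW$.
\end{quote}
We call such a $w$ \emph{minimal}.

\begin{lemma}\label{reflect}
Let $w$ be a system on $X$ such that $X$ is not $w$-small. There are a model $M$
and a partition $X=\bigcup_{m<\om}X_m$ with the following property. For every
$m$, every $\fa\in[R]^{<\mu}$ and every model $M'\supseteq M$, there are a set
$C\su\lambda$ of size at most $\mu_m+|X|$, functions $\gamma_\tau:X_m\to C$ and
systems $w_\tau\prec w\rest X_m$, for $\tau\in\fa$, such that:
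\begin{enumerate}
\item if $Y\su X_m$ is $w_\tau$-null but not $w$-null, then there is $Q\in\PP_M$
for which $Y\cap\gamma_\tau^{-1}[Q]$ is not $w$-small;
\item for every $Q\in\PP_{M'}$, the set
\[
\fa_Q=\{\tau\in\fa:\gamma_\tau^{-1}[Q]\text{ is not $w$-small}\}
\]
is small.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak b=\bigcup_{x\in X}w(x)$ and $I=J[\mathfrak b]$. For each
$\tau\in R$ above $\mu^{+3}$, fix a sequence
$\langle h^\tau_\delta:\delta<\tau\rangle$ in $\prod\mathfrak b$ as in (P3). For
every set $P$ of at most $\mu$ ordinals there is $\Phi_P(\tau)<\tau$ such that
\begin{equation}\label{avoid}
\Phi_P(\tau)\le\delta<\tau\quad\Longrightarrow\quad
\{a\in\mathfrak b:h^\tau_\delta(a)\in P\}\in I.
\end{equation}
Indeed, if $e$ is the exact upper bound, then $a\mapsto\sup(P\cap e(a))$ is
below $e$ modulo $I$, and hence below all sufficiently late $h^\tau_\delta$. For
the finitely many other $\tau\in R$, let $h^\tau_\delta$ be the zero function
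and let $\Phi_P(\tau)=0$.

By (P2), fix $g\in\prod\mathfrak b$ above all the $h^\tau_\delta$ modulo $I$. Put
$\beta_x=\max(\{\mu\}\cup g[w(x)])$. Either $w(x)=\emptyset$ and $\beta_x=\mu$,
or $\beta_x<\max w(x)$. In both cases $\mu\le|\beta_x|<\lambda$. By the
minimality of $\lambda$, there are $m(x)<\om$ and a family
$\{P_x(\gamma):\gamma<\beta_x\}\su[\beta_x]^{\le\mu}$, closed under finite
unions, such that each member of $[\beta_x]^{<\mu}$ is covered by $\mu_{m(x)}$
of its members. Let $X_m=\{x:m(x)=m\}$, and let $M$ be a model with
$L=\{\beta_x:x\in X\}\in M$.

Now let $m,\fa,M'$ be given. For $Q\in\PP_{M'}$ put
\[
P(Q)=\bigcup\{P_x(\gamma):x\in X,\ \gamma\in Q\cap\beta_x\},
\]
a set of size at most $\mu$. By (P2), fix $k\in\prod\fa$ which is above every
$\Phi_{P(Q)}\rest\fa$ modulo $J[\fa]$. Write $h^\tau=h^\tau_{k(\tau)}$.

For $x\in X_m$, the set $\beta_x\cap\bigcup_{\tau\in\fa}h^\tau[w(x)]$ has size
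less than $\mu$. So there are $C_x\su\beta_x$ of size at most $\mu_m$ and
ordinals $\gamma_\tau(x)\in C_x$ with
\begin{equation}\label{code}
\beta_x\cap h^\tau[w(x)]\su P_x(\gamma_\tau(x))\qquad(\tau\in\fa).
\end{equation}
Let $C=\bigcup_{x\in X_m}C_x$. Take $v$ from Lemma \ref{walk} for $M,L,C$, and
put $w_\tau=v\circ\gamma_\tau$. Since $w_\tau(x)\su R\cap(\beta_x+1)$, we have
$w_\tau\prec w\rest X_m$.

If $Y$ is $w_\tau$-null, then $\gamma_\tau[Y]$ is covered by countably many
members of $\PP_M$. This proves (1).

For (2), let $\tau\in\fa_Q$ with $\tau>\mu^{+3}$. The set
$\bigcup\{w(x):\gamma_\tau(x)\in Q\}$ is not in $I$. By \eqref{code}, each of
its elements $a$ with $h^\tau(a)<g(a)$ satisfies $h^\tau(a)\in P(Q)$. Hence
$\{a:h^\tau(a)\in P(Q)\}\notin I$, and \eqref{avoid} gives
$k(\tau)<\Phi_{P(Q)}(\tau)$. The set of such $\tau$ is small by the choice of
$k$.
\end{proof}

Dense closure has not been used so far. We use it now together with the fact
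that an increasing chain of subsets of a set of size $\theta$ cannot grow
$\theta^+$ times, an idea familiar from the localization theorem of pcf theory
\cite{ca}.

\begin{lemma}\label{flat}
There is a regular uncountable $\kappa<\mu$ such that, for every cardinal
$\sigma\in[\kappa,\mu)$, some system $w^*$ on $\sigma$ has no $w^*$-null set of
size $\kappa$.
\end{lemma}

\begin{proof}
By Corollary \ref{large}, fix $X\in[R]^{<\mu}$ which is not a countable union of
small sets. Let $J$ be the $\sigma$-ideal generated by the small subsets of $X$.
Let $\WW$ be the set of all systems on $X$ whose null sets are in $J$. It
contains $x\mapsto\{x\}$, so by $(*)$ it has a minimal member $w$. Take $M$ and
$\langle X_m:m<\om\rangle$ from Lemma \ref{reflect}.

There is an $m$ such that every system $w'\prec w\rest X_m$ has a null set
outside $J$. Otherwise the union of counterexamples, one for each $m$, would be
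a member of $\WW$ below $w$. Fix this $m$, put $\theta=\mu_m+|X|$, and let
$\kappa$ serve $\theta^+$.

Let $\kappa\le\sigma<\mu$. By Claim \ref{basic}(1), fix
$\QQ\su[\sigma]^{\theta^+}$ which is dense in $[\sigma]^\kappa$ and has size
less than $\mu$. Fix $\fa\in[R]^{<\mu}$ which is not a union of $|\QQ|$ small
sets. Let $\langle Q_\alpha:\alpha<\lambda\rangle$ enumerate $\PP_M$, and let
$M'\supseteq M$ be a model to which this enumeration belongs. Take
$C,\gamma_\tau,w_\tau$ from Lemma \ref{reflect}. Thus $|C|\le\theta$.

Each $w_\tau$ has a null set outside $J$, and that set is not $w$-null. By
\ref{reflect}(1) there is $\alpha(\tau)$ with $\tau\in\fa_{Q_{\alpha(\tau)}}$.
Put $d_\tau=C\cap Q_{\alpha(\tau)}$. If $d_\tau\su Q\in\PP_{M'}$ then
$\tau\in\fa_Q$. So by \ref{reflect}(2), for every $M'$-covered $D\su C$ the set
$\{\tau\in\fa:d_\tau\su D\}$ is small.

We can therefore choose $\tau_\xi\in\fa$ by induction on $\xi<\sigma$ so that,
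for every $Y\in\QQ$,
\[
\text{if }D=\bigcup_{\eta\in Y\cap\xi}d_{\tau_\eta}\text{ is $M'$-covered, then }
d_{\tau_\xi}\not\su D.
\]
Each step has to avoid at most $|\QQ|$ small subsets of $\fa$. It follows that
\begin{equation}\label{uncovered}
\bigcup_{\xi\in Y}d_{\tau_\xi}\text{ is not $M'$-covered, for any }Y\in\QQ.
\end{equation}
Otherwise each of the $\theta^+$ indices $\xi\in Y$ would contribute a new point
of $C$.

Apply Lemma \ref{walk} to $M'$, $L=\{\lambda\}$ and
$\{\alpha(\tau_\xi):\xi<\sigma\}$, and put $w^*(\xi)=v(\alpha(\tau_\xi))$.
Suppose that some set of size $\kappa$ is $w^*$-null. As $\kappa$ is regular and
uncountable, it has a subset $Z$ of size $\kappa$ such that
$\{\alpha(\tau_\xi):\xi\in Z\}$ is contained in some $Q\in\PP_{M'}$. Then
$\bigcup\{Q_\alpha:\alpha\in Q\cap\lambda\}$ belongs to $\PP_{M'}$ and contains
$d_{\tau_\xi}$ for all $\xi\in Z$. Since $Z$ contains a member of $\QQ$, this
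contradicts \eqref{uncovered}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rgch}]
Let $\kappa$ be as in Lemma \ref{flat}, let $\kappa'$ serve $\kappa$, and put
$X=\kappa'$. For each $n\ge1$ fix a family of $\DD(\kappa',\kappa,\kappa')$ sets
of size $\kappa$ which is dense in $[X\times X^n]^{\kappa'}$. Those of its
members which are partial functions from $X$ to $X^n$ have $n$ coordinate
functions. Let $\mathcal E$ be the set of all these coordinate functions, for
all $n$. Then $|\mathcal E|<\mu$.

For a finite set $F$ of functions from $X$ to $X$, a \emph{test for $F$} is a
set $Y\in[X]^\kappa$ such that $c\rest Y\in\mathcal E$ for every $c\in F$. By
density, every $Z\in[X]^{\kappa'}$ contains a test for $F$.

Let $\WW$ be the set of systems $w$ on $X$ for which there is a finite $F$ with
no $w$-null test. By Lemma \ref{flat}, $\WW$ is not empty. All null sets of
members of $\WW$ have size less than $\kappa'$, so $(*)$ gives a minimal
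$w\in\WW$. Fix $F$ for $w$, and take $M$ and $\langle X_m:m<\om\rangle$ from
Lemma \ref{reflect}.

Fix $m$ for the moment. By \ref{dc}(b) there is an infinite $\sigma<\mu$ which
is at least $|\mathcal E|$ and at least $\cf([\mu_m+\kappa']^{\kappa'},\su)$.
Take $\fa\in[R]^{<\mu}$ which is not a union of $\sigma$ small sets, and take
$C,\gamma_\tau,w_\tau$ from Lemma \ref{reflect} with $M'=M$. Fix a cofinal
family $\mathcal T\su[C]^{\le\kappa'}$ of size at most $\sigma$, and an
injection $\pi_T:T\to X$ for each $T\in\mathcal T$. For $\tau\in\fa$ choose
$T_\tau\in\mathcal T$ containing the range of $\gamma_\tau$, and put
$c^\tau=\pi_{T_\tau}\circ\gamma_\tau$.

Say that $(T,e)\in\mathcal T\times\mathcal E$ \emph{catches} $\tau$ if
$T=T_\tau$ and the set $Y=X_m\cap\dom e$ satisfies:
\[
c^\tau\rest Y=e\rest Y,\qquad Y\text{ is $w_\tau$-null},\qquad
Y\text{ is not $w$-null}.
\]
All $\tau$ caught by a given pair have the same $\gamma_\tau\rest Y$. By
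\ref{reflect}(1) they lie in a single $\fa_Q$, so they form a small set. There
are at most $\sigma$ pairs. Hence some $\tau\in\fa$ is not caught. For this
$\tau$ put $w'\rest X_m=w_\tau$ and $c\rest X_m=c^\tau$.

Doing this for every $m$ defines a system $w'\prec w$ and a function
$c:X\to X$. Let $Y$ be a test for $F\cup\{c\}$. It is not $w$-null, so
$Y\cap X_m$ is not $w$-null for some $m$. The $\tau$ chosen for this $m$ is not
caught by $(T_\tau,c\rest Y)$, so $Y\cap X_m$ is not $w'$-null. Thus no test for
$F\cup\{c\}$ is $w'$-null, and $w'\in\WW$. This contradicts the minimality of
$w$.
\end{proof}

\begin{corollary}\label{density}
If $\mu$ is densely closed and $\aleph_0\le\theta<\mu\le\lambda$, then
$\DD(\lambda,\theta,\kappa)=\lambda$ for all sufficiently large $\kappa<\mu$,
and also for $\kappa=\mu$.
\end{corollary}

\begin{proof}
Take $\sigma$ and $\PP$ from Theorem \ref{rgch}. Splitting each member of $\PP$
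into countably many parts, we may assume $\PP\su[\lambda]^{<\mu}$. Let $\kappa$
serve $\theta+\sigma$. Every member of $[\lambda]^\kappa$ meets some $P\in\PP$
in $\kappa$ points, and $\DD(|P|,\theta,\kappa)<\mu$ by Claim \ref{basic}(1). So
$\DD(\lambda,\theta,\kappa)\le\lambda$, and the same follows for larger
$\kappa\le\mu$. The reverse inequality holds because $\lambda$ contains
$\lambda$ disjoint sets of size $\mu$.
\end{proof}

\subsection{The need for dense closure}
For $\mu=\beth_\om(\nu)$, the equations $\DD(\lambda,\theta,\mu)=\lambda$ are
those of \cite{kojman}. The next theorem applies to $\mu=(2^\nu)^{+\om}$. It
shows that there the hypothesis of Corollary \ref{density} cannot be weakened.

\begin{theorem}\label{equiv}
Suppose $\mu=\delta^{+\om}$, where $\delta$ is infinite and
$\delta^{\aleph_0}<\mu$. The following are equivalent:
\begin{enumerate}
\item $\mu$ is densely closed;
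\item $\DD(\lambda,\theta,\mu)=\lambda$ for all infinite $\theta<\mu$ and all
$\lambda\ge\mu$;
\item $\DD(\mu,\theta,\mu)=\mu$ for all infinite $\theta<\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only $(3)\Rightarrow(1)$ remains to be proved. Let
$\delta^{\aleph_0}<\theta<\mu$, and put $\kappa_n=\theta^{+n+1}$. By Claim
\ref{basic}(3) it suffices to refute the assumption that
$\DD(\kappa_n,\theta,\kappa_n)\ge\mu$ for all $n$.

By Hausdorff's formula, $W=\bigcup_n(\{n\}\times{}^\om\kappa_n)$ has size $\mu$.
By (3) there are families $\QQ_m\su[W]^\theta$, each of size less than $\mu$,
whose union is dense in $[W]^\mu$. For $Y\su W$ put
$Y^{n,m}=\{s(m):(n,s)\in Y\}$. By the assumption, for all $n,m$ there is an
injective sequence $\langle a^{n,m}_\xi:\xi<\kappa_n\rangle$ in $\kappa_n$ whose
range contains no set $Y^{n,m}$ of size $\theta$ with $Y\in\QQ_m$. The set
\[
\{(n,\langle a^{n,m}_\xi:m<\om\rangle):n<\om,\ \xi<\kappa_n\}
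\]
has size $\mu$, so it contains some $Y\in\QQ_m$ for some $m$. As $\theta$ is
regular and uncountable, $Y^{n,m}$ has size $\theta$ for some $n$. This is a
contradiction.
\end{proof}

\section{A densely closed cardinal below the continuum}\label{sec:force}

\begin{theorem}\label{consistent}
Assume the GCH, and let $\Lambda>\aleph_{\om+1}$ be regular. In some forcing
extension, $\Lambda$ is regular, $2^{\aleph_0}\ge\Lambda>\aleph_\om$, and
$\aleph_\om$ is densely closed. There $\fm(\aleph_n)=\aleph_\om$ for every $n$.
\end{theorem}

The forcing is a version, with infinitely many levels, of the pseudo-product of
Fuchino, Shelah and Soukup \cite{fss}. Orderings with bounds at many levels also
appear in \cite{sh918}. A condition gives some values of a function from
$\Lambda$ to $2$. It also lists sets on which each extension may change only a
few points.

Put $\theta_n=\aleph_{2n}$, and read ``of size at most $\theta_{-1}$'' as
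``finite''. An \emph{$n$-family} is a family of at most $\aleph_\om$ members of
$[\Lambda]^{\le\theta_n}$ such that each point lies in at most $\theta_n$ of
them. An \emph{$n$-ideal} is an ideal on $\Lambda$ generated by an $n$-family
and the finite sets. For an ideal $K$, let $K\rest Z=\{s\in K:s\su Z\}$.

\begin{definition}
A \emph{condition} $p$ consists of a partial function $f^p:\Lambda\to2$ of size
at most $\aleph_\om$ and an $n$-ideal $K^p_n$ for each $n<\om$.

Write $p\equiv_nq$ \emph{on} $Z$ if $f^p\rest Z=f^q\rest Z$ and
$K^p_m\rest Z=K^q_m\rest Z$ for all $m<n$.

Let $q\le p$ if $f^q\supseteq f^p$, $K^q_n\supseteq K^p_n$ for all $n$, and
there is a \emph{witness}: a sequence $t_0\su t_1\su\cdots$ in
$[\Lambda]^{\le\aleph_\om}$ such that, for every $n$,
\[
p\equiv_nq\text{ on }\Lambda\sm t_n,\qquad\text{and}\qquad
|t_n\cap s|\le\theta_{n-1}\text{ for all }s\in K^p_n.
\]
\end{definition}

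The order is transitive, since witnesses can be combined by taking unions. Note
that if $p\equiv_nq$ on each of two sets, then $p\equiv_nq$ on their union.

\begin{lemma}\label{amalgam}
Let $n\ge1$, let $p$ be a condition, and let $O_i$ be dense open for
$i<\theta_n$. Some $r\le p$ belongs to $O_i$ for $\theta_{n-1}$ many $i$.
\end{lemma}

\begin{proof}
Call a set \emph{closed} under a family if it contains every member of the
family that it meets. The closure of a set of size at most $\theta_m$ under
finitely many $k$-families, with $k\le m$, has size at most $\theta_m$.

\smallskip
\emph{A chain.} For $i\le\theta_n$ we construct a condition $q_i$, an $m$-family
$\GG^i_m$ generating $K^{q_i}_m$ for each $m\le n$, and sets
$S^i_n\su S^i_{n+1}\su\cdots$. The families $\GG^i_m$ and the sets $S^i_m$
increase with $i$. For $m\ge n$, the set $S^i_m$ belongs to $K^{q_i}_m$ and is
closed under $\GG^i_0,\dots,\GG^i_n$. Start with $q_0=p$ and $S^0_m=\emptyset$.

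Given $q_i$, choose $r_i\le q_i$ in $O_i$, with witness
$\langle t^i_m:m<\om\rangle$, and put $z_i=t^i_n\sm S^i_n$. Let
$f^{q_{i+1}}=f^{q_i}\cup(f^{r_i}\rest z_i)$. For $m<n$, let $K^{q_{i+1}}_m$ be
generated by $K^{q_i}_m$ and $K^{r_i}_m\rest z_i$, and add to $\GG^i_m$ an
$m$-family of subsets of $z_i$ generating the latter. Thus
\begin{equation}\label{pure}
q_{i+1}\equiv_nq_i\text{ on }S^i_n,\qquad
q_{i+1}\equiv_nr_i\text{ on }\Lambda\sm S^i_n.
\end{equation}
Add to $\GG^i_n$ an $n$-family generating $K^{r_i}_n$.

Since $S^i_{m+1}\in K^{q_i}_{m+1}$, we have $|z_i\cap S^i_{m+1}|\le\theta_m$ for
$m\ge n$. So we can choose sets $S^{i+1}_m$ of size at most $\theta_m$,
increasing with $m\ge n$ and closed under the enlarged families, such that
\[
S^i_m\cup(z_i\cap S^i_{m+1})\su S^{i+1}_m\qquad\text{and}\qquad
z_i\su\bigcup_mS^{i+1}_m.
\]
For $m\ge n$, let $K^{q_{i+1}}_m$ be generated by $K^{r_i}_m$ and $S^{i+1}_m$.
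Add $S^{i+1}_n$ to the $n$-th family.

Let $h_i(\alpha)$ be the least $m\ge n$ with $\alpha\in S^i_m$, or $\om$ if
there is none. This value does not increase with $i$, and it drops at step $i$
if $\alpha\in z_i$. So each point lies in only finitely many $z_i$.

At a limit $i$, take the unions of the functions, ideals, families and sets.
Then adjoin $S^i_m$ to the $m$-th ideal for $m\ge n$, and $S^i_n$ to the $n$-th
family. For $m\ge n$ we get an $m$-ideal because $|i|\le\theta_m$. For $m<n$ we
get one because each point lies in only finitely many $z_j$.

\smallskip
\emph{The chain is decreasing.} For $j<i\le\theta_n$, we claim that $q_i\le q_j$
with the witness
\[
u_m=\bigcup_{j\le l<i}(t^l_m\sm S^l_n)\quad(m\le n),\qquad
u_m=S^i_{m-1}\cup\bigcup_{j\le l<i}t^l_m\quad(m>n).
\]
By induction on $l\in[j,i]$ we have $q_l\equiv_mq_j$ on $\Lambda\sm u_m$. Let
$s\in K^{q_j}_m$. Then $|t^l_m\cap s|\le\theta_{m-1}$ for each $l\ge j$. If
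$m>n$, this gives $|u_m\cap s|\le\theta_{m-1}$, as $|i|\le\theta_{m-1}$. If
$m\le n$, we may assume $s\in\GG^j_m$. By closure, $h_l$ is constant on $s$ for
each $l\ge j$, and this constant drops whenever $s$ meets $z_l$. So $s$ meets
only finitely many of the sets $t^l_m\sm S^l_n\su z_l$, and the claim follows.

Put $q=q_{\theta_n}$. The form of the witness shows that $q\equiv_nq_i$ on
$S^i_n$.

\smallskip
\emph{Amalgamation.} Let $\GG=\bigcup_{m<n}\GG^{\theta_n}_m$, and let $a_i$ be
the closure of $t^i_n\cap S^i_n$ under $\GG$. Then $|a_i|\le\theta_{n-1}$. Also
$a_i\su S^i_n$, since the members of $\GG$ added at step $i$ or later are
disjoint from $S^i_n$. By \eqref{pure}, $r_i\equiv_nq_{i+1}$ on $\Lambda\sm a_i$.

We have $2^{\theta_{n-1}}<\theta_n=\theta_{n-1}^{++}$. By the $\Delta$-system
lemma and counting, there is $I\su\theta_n$ of size $\theta_{n-1}$ such that the
sets $a_i$ for $i\in I$ form a $\Delta$-system with root $a$, and
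$r_i\equiv_nr_j$ on $a$ for $i,j\in I$. The sets $b_i=a_i\sm a$ are pairwise
disjoint and closed under $\GG$.

Define $r$ as follows. Let $f^r=f^q\cup\bigcup_{i\in I}f^{r_i}\rest a_i$. For
$m\ge n$ let $K^r_m=K^q_m$. For $m<n$ let $K^r_m$ be generated by $K^q_m$ and
the ideals $K^{r_i}_m\rest a_i$ for $i\in I$. Since $q\equiv_nq_i$ on $a_i$ and
the $r_i$ agree on $a$, this is a condition, and $r\equiv_nr_i$ on $a_i$.

Fix $i\in I$. We finish by showing $r\le r_i$. The required inclusions are
clear. Let $\langle u_m:m<\om\rangle$ be the witness given above for
$q\le q_{i+1}$, and put
\[
u'_m=u_m\cup\bigcup_{j\in I\sm\{i\}}(t^j_m\cap b_j)\quad(m\le n),\qquad
u'_m=u_m\quad(m>n).
\]
For $m>n$, the set $u_m$ contains $S^{i+1}_{m-1}$ and all the $a_j$. So the
sequence is increasing, and for such $m$ we have
$r\equiv_mq\equiv_mq_{i+1}\equiv_mr_i$ on $\Lambda\sm u'_m$. For $m\le n$, the
same chain of agreements holds on $\Lambda\sm(u'_m\cup a_i)$, because $r_j$ adds
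nothing to $q_j$ below level $m$ outside $t^j_m$. On $a_i$ we already have
$r\equiv_nr_i$.

Let $s\in K^{r_i}_m$. If $m\ge n$, then $s\in K^{q_{i+1}}_m$ and
$|\bigcup_{j\in I}b_j|\le\theta_{m-1}$, so $|u'_m\cap s|\le\theta_{m-1}$.
Suppose $m<n$. Then $u'_m$ is disjoint from $a_i$, and $s'=s\sm a_i$ belongs to
$K^{q_{i+1}}_m$. Hence $|u_m\cap s'|\le\theta_{m-1}$. Each member of $\GG$ meets
at most one $b_j$, so $s'$ meets only finitely many of them. For each $j\in I$
we have $s'\cap b_j\in K^q_m\rest S^j_n\su K^{q_j}_m$, and so
$|t^j_m\cap s'\cap b_j|\le\theta_{m-1}$. Therefore
$|u'_m\cap s|\le\theta_{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{consistent}]
Let $\mu$ be $\aleph_\om$ of the ground model $V$. By Lemma \ref{amalgam}, every
ordinal-valued function on $\theta_n$ in the extension has a restriction which
lies in $V$ and has size $\theta_{n-1}$ there. In particular, for $n\ge2$ there
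is no injection of $\theta_n$ into $\theta_{n-2}$. So $\mu$ is still a limit
cardinal, and it is $\aleph_\om$ of the extension.

Work in the extension and let $\theta<\mu$ be an infinite cardinal. Choose $n$
with $\theta_{n-1}\ge\theta$, and a cardinal $\kappa\in[\theta_n,\mu)$. Apply
the preceding paragraph to the enumeration of the first $\theta_n$ elements of a
set in $[\kappa]^\kappa$. It shows that the set has a subset in $V$ of size at
least $\theta$. There are fewer than $\mu$ subsets of $\kappa$ in $V$. So
$\DD(\kappa,\theta,\kappa)<\mu$, and $\mu$ is densely closed by Claim
\ref{basic}(3).

The \emph{support} of a condition is the union of the domain of its function and
of fixed generating families. Among any $\aleph_{\om+2}$ conditions there are
two, $p$ and $q$, which agree at all levels on the intersection of their
supports. This follows from the GCH and the $\Delta$-system lemma. The condition
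generated by $p$ and $q$ extends both; over $p$, a constant witness is the
support of $q$ minus that of $p$. So the forcing satisfies the
$\aleph_{\om+2}$-chain condition, and $\Lambda$ remains regular.

Any condition can be extended by either value at one new point, so the generic
filter yields a function $g:\Lambda\to2$. Divide $\Lambda$ into intervals of
order type $\om$, and regard the restriction of $g$ to each interval as a real.
Given $p$, we can adjoin to $K^p_0$ an interval $b$ which is disjoint from the
support of $p$ and lies as high as we wish. Every further extension gives only
finitely many values on $b$. By genericity, the real on $b$ then differs from
the real on every other interval. Such intervals are unbounded in $\Lambda$, so
$2^{\aleph_0}\ge\Lambda$.
\end{proof}

\section{Splitting families of sets}\label{sec:split}

With Corollary \ref{density} available, the splitting theorem follows by the
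filtration method of \cite{kojman}. We give the argument in a form which records
a decomposition into blocks.

\begin{theorem}\label{main}
Suppose $\nu$ is infinite and $\rho\ge\mu:=\fm(\nu)$. Let $\FF$ be a
$\rho$-uniform family which satisfies $C(\rho^+,\nu)$. There are an enumeration
$\FF=\{A_\alpha:\alpha<|\FF|\}$ and a partition of $|\FF|$ into intervals of
order type at most $\rho$, called \emph{blocks}, such that each $A_\alpha$ has
fewer than $\mu$ points in the union of the sets from earlier blocks.

Consequently, there are sets $d_\alpha\in[A_\alpha]^\rho$ such that:
\begin{enumerate}
\item[$(i)$] the sets $d_\alpha$ are pairwise disjoint;
\item[$(ii)$] for each $\alpha$, fewer than $\rho$ indices $\beta<\alpha$
satisfy $A_\beta\cap d_\alpha\ne\emptyset$.
\end{enumerate}
\end{theorem}

\begin{proof}
We obtain the blocks by induction on $\lambda=|\FF|$. If $\lambda\le\rho$, one
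block suffices. Assume $\lambda>\rho$.

For $\kappa<\mu$, call $\GG\su\FF$ \emph{$\kappa$-closed} if every $A\in\FF$
with $|A\cap\bigcup\GG|\ge\kappa$ belongs to $\GG$. Suppose $\lambda'\ge\rho$,
$\nu\le\kappa<\mu$ and $\DD(\lambda',\nu,\kappa)=\lambda'$. A set $U$ of size at
most $\lambda'$ is met in $\kappa$ or more points by at most $\lambda'$ members
of $\FF$. Indeed, each such member contains a set from a dense family of size at
most $\lambda'$, and each set of size $\nu$ lies in at most $\rho$ members.
Adding these members and repeating $\kappa^+$ times, we see that every subfamily
of size at most $\lambda'$ is contained in a $\kappa$-closed one of size at most
$\lambda'$.

Write $\FF$ as an increasing union of families $\FF_i$ of size less than
$\lambda$, for $i<\cf\lambda$, and put $\lambda_i=|\FF_i|+|i|+\rho$. By
Corollary \ref{density}, choose $\kappa_i\in[\nu,\mu)$ with
$\DD(\lambda_i,\nu,\kappa_i)=\lambda_i$. If $\cf\lambda>\om$, then, since
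$\cf\mu=\om$, we may pass to a cofinal subsequence and take all $\kappa_i$ equal
to one $\kappa$. Choose inductively a $\kappa_i$-closed $\GG_i$ of size at most
$\lambda_i$ which contains $\FF_i$ and $\GG_{<i}=\bigcup_{j<i}\GG_j$.

Let $A\in\FF\sm\GG_{<i}$. If $i=j+1$, then $|A\cap\bigcup\GG_{<i}|<\kappa_j$. If
$i$ is a limit, then $A\cap\bigcup\GG_{<i}$ is an increasing union of sets of
size less than $\kappa$, so it has size at most $\kappa$. In both cases its size
is less than $\mu$. Apply the induction hypothesis to each $\GG_i\sm\GG_{<i}$
and concatenate the enumerations. Every proper initial segment has size less
than $\lambda$, so the order type is $\lambda$, and the blocks are as required.

Finally, remove from each $A_\alpha$ the points covered by earlier blocks. Each
set keeps $\rho$ points. Within a block, choose pairwise disjoint subsets
$d_\alpha$ of size $\rho$ of what remains, by a recursion of length $\rho$. Then
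$(i)$ holds. If $\beta<\alpha$ and $A_\beta$ meets $d_\alpha$, then $\beta$ is
in the block of $\alpha$, and this gives $(ii)$.
\end{proof}

Recall that $\FF$ has \emph{property B} if some set meets every member of $\FF$
and contains none. It is \emph{essentially disjoint} if it can be made pairwise
disjoint by removing fewer than $|A|$ points from each member $A$.

\begin{corollary}
Under the assumptions of Theorem \ref{main}, $\FF$ has property B. If distinct
members of $\FF$ have fewer than $\nu$ common points, then $\FF$ is essentially
disjoint.
\end{corollary}

\begin{proof}
For property B, pick one point from each $d_\alpha$. For the second statement,
$A_\alpha$ has fewer than $\rho$ predecessors in its block. So it meets
$\bigcup_{\beta<\alpha}A_\beta$ in fewer than $\rho$ points.
\end{proof}

A coloring of $\bigcup\FF$ is \emph{conflict-free} if in each $A\in\FF$ some
color occurs exactly once. The \emph{list conflict-free number}
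$\chi_{\ell CF}(\FF)$ is the least $\kappa$ such that a conflict-free coloring
can be chosen from any lists of $\kappa$ colors assigned to the points.

\begin{corollary}
Under the assumptions of Theorem \ref{main}, $\chi_{\ell CF}(\FF)\le\rho$. For
each $\rho$ this bound is attained.
\end{corollary}

\begin{proof}
Treat the blocks in order. Let $\{B_\xi:\xi<\zeta\}$, where $\zeta\le\rho$, be
the sets of the current block, and let $\{y_\xi:\xi<\rho\}$ be those of their
points which are not covered by earlier blocks. We color these points in $\rho$
steps.

At step $\xi$, if $\xi<\zeta$, pick an uncolored $x_\xi\in B_\xi$. Give it a
color which is not yet used in $B_\xi$ and differs from the colors of $x_\eta$
for $\eta<\xi$. Then, if $y_\xi$ is uncolored, give it a color different from
those of the $x_\eta$ chosen so far. Each choice excludes fewer than $\rho$
colors, so it can be made from the list. The color of $x_\xi$ occurs only once
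in $B_\xi$.

For sharpness, take the sets $\{\tau\}\times[\xi,\tau)\times\rho$, for infinite
regular $\tau\le\rho$ and $\xi<\tau$. There are at most $\rho$ of them, so
$C(\rho^+,\nu)$ holds. Fix $\tau$ and a conflict-free coloring. For every
$\xi<\tau$, some color has a last occurrence in the second coordinate, and this
occurrence is at or above $\xi$. So at least $\tau$ colors are used.
\end{proof}

\bigbreak
\noindent\textbf{Concluding remarks.}
The optimal bound in the splitting theorem is not determined here. One would
like to know whether $\rho\ge\beth_n(\nu)$ suffices for some finite $n$. This
would prove a statement of cardinal arithmetic whose status is open
\cite{kojman,sh1052}. Theorem \ref{main} does not address it, since
$\fm(\nu)=\beth_\om(\nu)$ whenever $\beth_\om(\nu)=\nu^{+\om}$. We also do not
know whether $\rho\ge(2^\nu)^{+\om}$ always suffices. By Theorem \ref{equiv},
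the density equations at that cardinal, taken for all $\theta$ below it, give
exactly the case covered here. A proof of the general case would have to work
with the single exponent $\theta=\nu$, or use something other than density.

\end{document}
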